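\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Lib}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Feasible Coherence in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Eckmann-Hilton law and the syllepsis are equations between higher paths, and each required its own idea to prove in homotopy type theory. We show that every true equation of this kind has a polynomial-size proof, which can be found mechanically. Fix a dimension $d\ge3$ and any finite library of operations on paths. Given an equation of size $N$ and dimension at most $d$, whose hypotheses are a point and paths of dimension at least two, an algorithm running in time $N^{O(d)}$ either reports that it fails in some space, or proves it in $O(N^{2d-2})$ lines from a fixed list of lemmas obtained by path induction. Some true equations need $\Omega(N^{d-2})$ lines, so the exponent has the right order. The topological core is that a null-homotopic sphere in a 1-reduced complex bounds a disc after polynomially many horn fillings.
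\end{abstract}

\section{Coherence Problems}

The syllepsis was constructed by Finster, Reutter, Rice and Vicary in a strictly unital theory \cite{FRRV}, and by Sojakova in homotopy type theory (HoTT) \cite{S,SK}, through a sequence of generalizations chosen so that path induction applies. There have since been several efforts to automate such arguments. Benjamin, Markakis, Offord, Sarti and Vicary generate Eckmann-Hilton cells in all dimensions \cite{BMOSV}, and these can be exported to HoTT \cite{Ben}. Dor\'e, Cavallo and M\"ortberg give a heuristic solver for cubical boundary problems, and show that the unrestricted problem is undecidable \cite{DCM}.

In topology, the homotopy groups of a simply connected complex are computable \cite{Brown}. In fixed dimension one can compute them, and decide whether two maps are homotopic, in polynomial time \cite{CKMVW,FV}. These algorithms work in auxiliary spaces and do not return a homotopy in the given one. Explicit simplicial representatives of homotopy classes can have exponential size, as Filakovsk\'y, Franek, Wagner and Zhechev showed \cite{FFWZ}. Representatives in a Kan completion were computed by Romero and Sergeraert \cite{RS}. As far as we know, no polynomial bound was available for the witness, which is what a proof assistant needs. We prove such a bound, and begin by saying what is to be counted.

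Let $\TT$ be Martin-L\"of type theory with a unit type, $\Sigma$-types, identity types and one type constant $A$. Formally, it is the free contextual category with this structure \cite{KL}. The \emph{cell types} are $A$, of dimension $0$, and $u=_Tv$, of dimension one more than the cell type $T$.

A \emph{library} is a finite list of lemmas. A lemma consists of a statement
\[ x_1:T_1,\ \dots,\ x_k:T_k\ \vdash\ \ell(x_1,\dots,x_k):T \]
and a body, which may be any term of $\TT$ of that type. The types in the statement are cell types whose endpoints are built from variables and earlier lemmas, and they must type-check literally, without unfolding any body. Every term of a cell type in a context of cell types belongs to some library, since we can turn each endpoint into a lemma of its own.

A \emph{script} over a library is a finite list of lines. Each is a hypothesis $x:T$ or a definition $y:=\ell(z_1,\dots,z_k):T$. Here the $z_i$ are earlier lines, and $T$ is either $A$ or $u=v$ for earlier lines $u,v$ of the same type. Types must again match literally, and no definition is repeated. We use the same letter for a script and for the context formed by its hypotheses.

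A \emph{coherence problem} is a script together with two lines $a,b$ of the same type. Its size $N$ is the number of lines, and its dimension is the largest dimension of a line or of the goal $a=b$. It is \emph{true} if the goal is inhabited for every interpretation of $A$ and of the hypotheses in Kan complexes. In particular, anything provable in HoTT is true. A \emph{solution} is an extension of the script by definitions that contains a line of type $a=b$. For example, given 3-loops $p,q$ at a point, the syllepsis
\[ \mathsf{EH}(q,p)=\mathsf{EH}(p,q)^{-1} \]
is a problem of dimension $5$ over a library of reflexivities, concatenation, inversion and $\mathsf{EH}$.

Arbitrary hypotheses of dimensions $1$ and $2$ encode the word problem for groups, so some restriction is needed. We call a problem \emph{simply connected} if it has exactly one hypothesis of dimension $0$, and if for each hypothesis $x$ of dimension $1$ it has a line of type $y=x$, where $y$ precedes $x$. The second condition is vacuous for laws about higher loops.

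Our main result, Theorem~\ref{main}, solves every true simply connected problem in $O(N^{2d-2})$ lines. Theorem~\ref{lower} is the lower bound, and Theorem~\ref{fill} is the topological statement behind the algorithm.

Throughout, \emph{bounded} and $O(\cdot)$ allow constants that depend on $d$ and on other fixed data, such as the library. Time $N^{O(d)}$ means $O(N^{Cd})$ for an absolute constant $C$. A choice that depends only on bounded data is made once for each isomorphism type and stored in a finite table. We do not estimate the size of these tables, and make no claim that the algorithm is practical.

\section{Contexts as Spaces}

An \emph{expansion} of a simplicial set $K$ is the result of finitely many pushouts along horn inclusions. Its \emph{length} is the number of horns, which will always have bounded dimension. Expansions can be pushed forward along any map out of $K$. A \emph{filling} of a map $z:S\to K$ is an expansion $K'$ together with an extension of $z$ to a map from the cone, $CS\to K'$. Recall that $K$ is \emph{1-reduced} if its 1-skeleton is a point.

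\begin{lemma}\label{step}
Let $U\subset V$ be finite simplicial sets and $\rho:|V|\to|U|$ a retraction. There are an expansion $U'$ of $U$ and a simplicial map $V\to U'$ that is the identity on $U$ and is homotopic to $\rho$. If $U$ is 1-reduced, so is $U'$.
\end{lemma}

Indeed, filling horns repeatedly embeds $U$ in an equivalent Kan complex, in which $\rho$ is represented by a simplicial map relative to $U$. This map uses only finitely many horns. For 1-reduced $U$ it is enough to attach horns of dimension at least $3$, and these add no edges. \qed

\medskip
We will often use the following case. Let $z,z'$ be spheres in a bounded complex $U$ that are homotopic up to sign, and let $f:U\to K$. Then a filling of $fz'$ gives a filling of $fz$ with boundedly many more horns. We call this \emph{transferring} the filling.

The next lemma is a formal consequence of the internal language theorem. Henry proved an analogue for weak identity types \cite{Henry}.

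\begin{lemma}\label{spaces}
The $\infty$-category obtained by inverting the equivalences between contexts of $\TT$ is equivalent to the opposite of the $\infty$-category of finite spaces, by a functor $\Gamma\mapsto|\Gamma|$ that sends $A$ to a point.
\end{lemma}

For a contextual category $\mathcal M$ with unit, $\Sigma$- and identity types, write $\mathcal M_\infty$ for its localization. Nguyen and Uemura \cite[\S6]{NU} proved that $\mathcal M\mapsto\mathcal M_\infty$ exhibits the $\infty$-category of small finitely complete $\infty$-categories as a localization of the category of such $\mathcal M$. This was conjectured in \cite{KL}, and a variant was proved in \cite{KS}.

Let $\Phi(\mathcal M)$ be the set of equivalence classes of objects of $\mathcal M_\infty$. Each class contains a closed type $B$, which determines a map $F_B:\TT\to\mathcal M$. Two equivalent closed types form a closed type in the model of span-equivalences of \cite{KL}, so they determine equivalent functors. Hence $B\mapsto F_B$ is a map from $\Phi(\mathcal M)$ to the set of equivalence classes of left exact functors $\TT_\infty\to\mathcal M_\infty$. It is natural in $\mathcal M$, and therefore natural on the localization. Since $F_A$ is the identity, every left exact $F$ satisfies $F\simeq F\circ F_A\simeq F_{F(A)}$. Thus $(\TT_\infty,A)$ corepresents $\Phi$ on the homotopy category. So does the opposite of finite spaces with its point \cite[\S1.4.2]{HA}, and the Yoneda lemma finishes the proof. \qed

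\medskip
Substitutions $\Gamma\to\Gamma'$, up to provable equality, are therefore homotopy classes of maps $|\Gamma'|\to|\Gamma|$; see \cite[\S2]{KL}. A substitution that lifts along a context projection up to provable equality also lifts strictly, by transport.

Let $D^k$ be the script of a generic $k$-path. It has two hypotheses in each dimension below $k$ and one in dimension $k$. Let $\partial D^k$ omit the last one. By path induction $D^k\simeq A$, so $|D^k|$ is contractible. Adding a hypothesis of dimension $k$ is a pullback of $D^k\to\partial D^k$. By induction, $|\partial D^k|\simeq S^{k-1}$ and such a hypothesis attaches a $k$-cell.

The goal of a problem is now a sphere $|\partial D^k|\to|\Gamma|$, and it is provable exactly when this sphere is null-homotopic. Interpreting $A$ as a space $X$ turns $\Gamma$ into $\mathrm{Map}(|\Gamma|,X)$. Taking $X=|\Gamma|$, we see that this is also exactly when the problem is true. To control the size of proofs we need a finer dictionary.

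For each finite semisimplicial set $Y$ we define a context $A^Y$, with one variable for each simplex. The type of a $k$-simplex is a fixed cell type $M_k$ applied to its faces, where $M_0=A$. Suppose that $A^{\Delta^j}\simeq A$ for $j<k$. If $\dim Y<k$, then $|A^Y|$ is a homotopy colimit of contractible spaces indexed by the simplices of $Y$, so $|A^Y|\simeq|Y|$ naturally. In particular there is an equivalence $A^{\partial\Delta^k}\to\partial D^k$. We let $M_k$ be the cell type that it determines. Then $A^{\Delta^k}\simeq D^k\simeq A$, and the induction continues.

Fix $d$. For a finite simplicial set $K$, let $K^\flat$ be the semisimplicial set of all its simplices of dimension at most $d$, including the degenerate ones. The map $|K^\flat|\to|K|$ is $d$-connected: it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$. A \emph{labelling} of $K$ in $\Gamma$ is a substitution $\Gamma\to A^{K^\flat}$. Labellings pull back along simplicial maps and glue along pushouts. Writing $\tr$ for $(d-1)$-truncation, a labelling induces a map $\tr|K|\to\tr|\Gamma|$. We call it \emph{exact} if this map is an equivalence.

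\begin{lemma}\label{label}
Let $U\subset V$ be finite simplicial sets. A labelling of $U$ in $\Gamma$ extends to $V$ whenever $\tr|U|\to\tr|\Gamma|$ extends over $\tr|V|$. If $|U|$ is a retract of $|V|$, a fixed finite list of lemmas extends every labelling of $U$ to $V$.
\end{lemma}

The map $|\Gamma|\to\tr|\Gamma|$ is $d$-connected and $\dim V^\flat\le d$, so $|U^\flat|\to|\Gamma|$ extends over $|V^\flat|$. The labelling therefore lifts along $A^{V^\flat}\to A^{U^\flat}$ up to equality, and hence strictly. For the second claim, take $\Gamma=A^{U^\flat}$ and make each new label a lemma. \qed

\begin{lemma}\label{complex}
Fix a library. Each script $\Gamma$ of dimension at most $d$ has a finite simplicial set $K(\Gamma)$ with an exact labelling in $\Gamma$. It is built by one pushout for each line:
\begin{itemize}
\item a hypothesis of dimension $k$ attaches a fixed ball $B^k$ along its boundary;
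\item a definition using $\ell$ attaches a fixed finite complex $V_\ell$ along a subcomplex $U_\ell$, where $U_\ell\subset V_\ell$ is a weak equivalence.
\end{itemize}
A goal of dimension $k$ gives a map $\partial B^k\to K(\Gamma)$, and a line of that type extends it over $B^k$. The labels take boundedly many definitions per line, over a fixed larger library.
\end{lemma}

We make $K(\Gamma)$ and its labelling natural for maps of scripts, meaning maps of lines that preserve types and definitions. First consider scripts without definitions, by induction on the dimension. Put $\partial B^k=K(\partial D^k)$ and let $B^k$ be its cone. As $|D^k|$ is contractible, Lemma~\ref{label} extends the labels to an exact labelling of $B^k$ in $D^k$. The type of a hypothesis is a map of scripts out of $\partial D^k$, and we attach $B^k$ along the induced map. Exactness is preserved, because both sides change by corresponding homotopy pushouts.

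Now we go through the library in order. Let $\Gamma_\ell$ be the script of the hypotheses and subexpressions of the types in the statement of $\ell$, and put $U_\ell=K(\Gamma_\ell)$. If $\ell$ has dimension $k$, then $\ell$ itself labels $U_\ell\cup_{\partial B^k}B^k$ in $\Gamma_\ell$. Since $U_\ell$ is exactly labelled and $k\le d$, the induced map to $\tr|\Gamma_\ell|$ factors through a retraction onto $|U_\ell|$. Realize this retraction by Lemma~\ref{step}, and let $V_\ell$ be its mapping cylinder. Then $U_\ell\subset V_\ell$ is a weak equivalence, and Lemma~\ref{label} extends the labels to $V_\ell$. A definition using $\ell$ determines a map from $\Gamma_\ell$ to the earlier lines, along which we attach $V_\ell$. This preserves exactness and naturality. \qed

\section{Sparse Complexes}

By Lemma~\ref{label}, a horn filling costs a bounded number of lines. So we turn to the problem of finding short fillings. From here to the end of Section~\ref{sec:fill}, we fix $d\ge3$, put $n=d-1$, and fix a finite simplicial set $S$ whose realization is an $n$-sphere.

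A \emph{cell} of a 1-reduced complex is a nondegenerate simplex other than the base point. We write $\gen\sigma$ for the subcomplex generated by a simplex $\sigma$. The complex is \emph{sparse} if its dimension is bounded and each cell lies in $\gen\sigma$ for boundedly many cells $\sigma$. An \emph{$n$-loop} is an $n$-simplex all of whose faces are at the base point. A line of a script may be used many times, so our complexes need not be sparse. We repair this with a thick embedding, in the spirit of Gromov and Guth \cite{GG}.

\begin{lemma}\label{sparse}
Fix $\varepsilon>0$. Given a 1-reduced $K$ of dimension at most $d$ with $N$ cells, and a map $z:S\to K$, we can compute a sparse 1-reduced complex with $O(N^{1+\varepsilon})$ cells and an $n$-loop $\tilde z$ in it, with two properties. If $z$ is null-homotopic, so is $\tilde z$. Any filling of $\tilde z$ gives a filling of $z$ with boundedly many more horns.
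\end{lemma}

Let $M$ be the second barycentric subdivision of $K^\flat$. It is an ordered simplicial complex with $O(N)$ simplices and a natural $d$-connected map to $K$. Applying the same construction to $S$ and using simplicial approximation, we get a bounded sphere $z':S'\to M$. Its composite to $K$ is $z$ precomposed with a map $S'\to S$ of degree one. Let $M_0$ be its image.

We view the points of $|M|$ as vectors of barycentric coordinates and construct a linear map $f$, into a Euclidean space of bounded dimension, such that
\begin{equation}\label{thick}
\|f(x)-f(y)\|_\infty\ge\|x-y\|_\infty\qquad(x,y\in|M|).
\end{equation}
Each vertex of $M_0$ goes to a unit vector in a coordinate of its own. For the others, put $h=2d+2$, fix an integer $e\ge d(h+1)/\varepsilon$, and choose a prime $p=O(N^{1/e})$ such that the vertices can be given distinct names $\alpha\in\mathbb F_{p^e}$. Write $(1,\alpha,\dots,\alpha^{h-1})$ in coordinates over $\mathbb F_p$, and lift the entries to $\{0,\dots,p-1\}$. Any $h$ of these vectors are independent modulo $p$, hence over $\mathbb Q$. Multiply them by $h!\,p^h$. Since $x-y$ has at most $h$ nonzero coordinates, Cramer's rule gives \eqref{thick}. The entries of $f$ are $O(N^{\varepsilon/d})$.

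Put $\theta=1/h$. Define $\rho:|M|\to|M|$ by replacing each coordinate $x_v$ with $\max(x_v-\theta,0)$ and rescaling. Divide the Euclidean space into cubes of side $\theta$. Let $\tilde M$ be the union of the products $\sigma\times Q$ for which some $x$ has $f(x)$ in the cube $Q$ and $\rho(x)$ in the interior of the simplex $\sigma$. Add the product of $M_0$ with a bounded box containing $0$ and $f(M_0)$, and triangulate as a product of ordered complexes.

The image of a simplex under $f$ meets $O(N^\varepsilon)$ cubes, so $\tilde M$ has $O(N^{1+\varepsilon})$ simplices. If $f(x),f(y)\in Q$, then \eqref{thick} shows that $y_v>\theta$ implies $x_v>0$. So the simplices paired with $Q$ in this way are all faces of a single one, and every vertex of $\tilde M$ lies in boundedly many simplices.

The map $(\rho,f):|M|\to|\tilde M|$ is homotopic on $M_0$ to $x\mapsto(x,0)$. Hence if $z$ is null-homotopic, so are $z'$ and $(z',0)$. Now collapse the 1-skeleton of $\tilde M$. The result is sparse and still maps to $K$. In a bounded 1-reduced expansion, $(z',0)$ is homotopic to an $n$-loop $\tilde z$. A filling of $\tilde z$ transfers to $(z',0)$, pushes forward to $K$, and transfers to $z$. \qed

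\section{Spreading Loops over a Grid}

Let $K$ now be sparse and 1-reduced, with its $N$ cells listed in some order. Kan's loop group $GK$ is a simplicial group with $\pi_{j}GK\cong\pi_{j+1}K$ \cite[Ch.~V]{GJ}. In degree $j$ it is free on the $(j+1)$-simplices of $K$ outside the image of $s_0$. In particular $(GK)_0=1$. The faces of a generator $\sigma$ lie in $G\gen\sigma$, and $GY\cap GY'=G(Y\cap Y')$ for subcomplexes $Y,Y'$.

A null-homotopy in $GK$ is a word that may involve all the cells at once. We will spread it over a grid, so that each small simplex involves only boundedly many.

Let $F$ be a nonempty set of $m$ cells. Name the intervals $[0,1],\dots,[m-1,m]$ by the elements of $F$, in order. Let $Q^j_F$ be the nerve of the coordinatewise ordered set of integer tuples
\[ m=t_0\ge t_1\ge\dots\ge t_j\ge t_{j+1}=0. \]
As $j$ varies, repeating and deleting coordinates makes $Q_F^\bullet$ cosimplicial. Its $i$-th face is given by $t_i=t_{i+1}$. We need two subcomplexes:
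\begin{itemize}
\item the simplex $\Delta^j$, spanned by the tuples with entries $0$ and $m$;
\item the \emph{grid} $E^j_F$, consisting of the chains along which each coordinate grows by at most $1$ in total.
\end{itemize}
The grid is the usual edgewise subdivision of a simplex, and has $O(m^j)$ nondegenerate simplices. For $F'\subset F$, contracting the intervals not named in $F'$ gives a map $Q^j_F\to Q^j_{F'}$ that respects all this structure.

For a simplex $\tau$ of the grid, let $K_\tau$ be generated by the base point and by those cells whose intervals are crossed by some coordinate of $\tau$. There are at most $j$ such cells, so $K_\tau$ is bounded. A map from the grid to $GK$ is \emph{carried} if it sends each $\tau$ into $GK_\tau$. Carried maps are closed under pointwise products and inverses, faces, degeneracies, and pullback along the contractions. We write $E^j$ for the grid when $F$ consists of all the cells.

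\begin{lemma}\label{spread}
For $j\le n$ there are homomorphisms $\varphi$ from $(GK)_j$ to the group of carried maps $E^j\to GK$, which commute with faces and have the following properties.
\begin{enumerate}
\item For a generator $\sigma$, the values of $\varphi(\sigma)$ are words of bounded length in $G\gen\sigma$.
\item For each $\tau$, only boundedly many generators $\sigma$ have $\varphi(\sigma)(\tau)\ne1$.
\item If a cell $z$ is an $n$-loop, then $\varphi(z)$ is the contraction $E^{n-1}\to E^{n-1}_{\{z\}}=\Delta^{n-1}$ followed by $z$.
\end{enumerate}
\end{lemma}

We prove slightly more, by induction on $j$. For a generator $\sigma$ of degree $j$, let $F$ be the set of cells of $\gen\sigma$. We construct a map $Q^j_F\to G\gen\sigma$ that equals $\sigma$ on $\Delta^j$ and is carried on $E^j_F$. We extend the construction to words by pulling back and multiplying pointwise, and require it to commute with faces. There are no generators for $j=0$.

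By induction, the map is already prescribed on $\partial Q^j_F\cup\Delta^j$; call it $u$. This complex is contractible. Indeed, $\Delta^i\subset Q^i_F$ is an inclusion of contractible complexes for every $i$, so $\partial\Delta^j\subset\partial Q^j_F$ is a weak equivalence by gluing. If $F$ has one element, then $Q^j_F=\Delta^j$, and $u$ is carried because $(GK)_0=1$.

Otherwise, let $e$ be the interval named by the cell that generates $\gen\sigma$. If $\tau$ crosses $e$, then $K_\tau\supset\gen\sigma$, and being carried imposes no condition there. The other simplices of the grid form disjoint pieces $O_0,\dots,O_j$. In $O_p$, the coordinates $t_1,\dots,t_p$ lie above $e$ and the rest lie below. For $j=2$ the picture is:
\begin{center}
\begin{tikzpicture}[scale=0.75]
\fill[gray!35] (1.8,0)--(2.2,0)--(2.2,1.8)--(4,1.8)--(4,2.2)--(2.2,2.2)--(1.8,1.8)--cycle;
\draw (0,0)--(4,0)--(4,4)--cycle;
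\node at (1.2,0.5) {$O_0$};
\node at (3.1,0.9) {$O_1$};
\node at (3.45,2.75) {$O_2$};
\node[below] at (2,0) {$t_1\in e$};
\node[right] at (4,2) {$t_2\in e$};
\end{tikzpicture}
\end{center}
On $O_p$, the map $u$ is given on the faces $t_i=t_{i+1}$ for $i\ne p$. Let $r_i$ retract $O_p$ onto the $i$-th face, by setting $t_{i+1}:=t_i$ if $i<p$ and $t_i:=t_{i+1}$ if $i>p$. This can only shrink $K_\tau$. Following Moore's method of filling horns in a simplicial group, we start with $w=1$ on $O_p$ and replace
\[ w\ \text{ by }\ w\cdot\big((w^{-1}u)\circ r_i\big),\qquad\text{for } i=0,\dots,p-1\text{ and then } i=j,\dots,p+1. \]
Each $r_i$ preserves the faces treated before it. So the final $w$ is a carried extension of $u$.

Both $O_p$ and its intersection with $\partial Q^j_F$ are star-shaped about the vertex $(m,\dots,m,0,\dots,0)$. The complex on which our map is now defined is therefore still contractible. As $G\gen\sigma$ is a Kan complex, the map extends to $Q^j_F$. This completes the induction, and we obtain $\varphi(\sigma)$ by pulling back to $E^j$.

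We make the choices depend only on the isomorphism type of $(\gen\sigma,\sigma)$ with its ordered cells, which gives (1). If $\varphi(\sigma)(\tau)\neq1$, then $\gen\sigma$ and $K_\tau$ share a cell, so (2) follows from sparseness. Finally, (3) is the case where $F$ has one element. \qed

\section{Null-Homotopies Digit by Digit}

After spreading, a null-homotopy uses few cells at each place, but it may use them an enormous number of times. To deal with this, we pass to a nilpotent quotient and take logarithms.

Curtis \cite{Curtis} proved that the lower central series of the loop group of a 1-reduced complex $Y$ satisfies $\pi_i(\gamma_rGY)=0$ for $i<\log_2r$. Put $c=2^{d+1}$ and
\[ H(Y)=GY/\gamma_{c+1}GY,\qquad P(Y)=\overline WH(Y), \]
where $\overline W$ is the classifying complex. It follows that the natural map $\eta:Y\to P(Y)$ is $d$-connected.

In each degree $H(Y)$ is a free nilpotent group. We regard it as a subset of its rational Mal'cev Lie algebra, with multiplication given by the Baker-Campbell-Hausdorff formula \cite[Ch.~6]{Segal}. Thus the unit is $0$, and $x^q=qx$. Let $\kappa$ be a common denominator of the coefficients of this formula up to degree $c$. Let $\Lambda(Y)$ be the additive group generated by the free generators and their iterated brackets for the operation $[x,y]/\kappa$. For finite $Y$ it is a lattice in each degree. It is natural in $Y$ and closed under multiplication, so it contains $H(Y)$. Multiplication is an integer combination of such brackets, and hence descends to $\Lambda(Y)/q\Lambda(Y)$ for every $q$.

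An element of $\Lambda(Y)$ lies in $H(Y)$ exactly when its Mal'cev coordinates are integers. These coordinates are polynomials with rational coefficients, so the condition is periodic. Only finitely many ranks occur for the complexes $K_\tau$ in degrees at most $n$. We can therefore fix $q\ge2$ such that, in these degrees,
\begin{equation}\label{period}
H(K_\tau)+q\Lambda(K_\tau)=H(K_\tau).
\end{equation}

Let $\mathcal A_j$ be the group of simplicial maps on $E^j$ that send each $\tau$ into $\Lambda(K_\tau)$. These form a simplicial abelian group, which also carries a pointwise multiplication. Call an element \emph{integral} if it sends each $\tau$ into $H(K_\tau)$. Call it \emph{bounded} if its values have bounded coordinates, in bases chosen by isomorphism type. We now read $\varphi$ as taking values in the integral elements of $\mathcal A_j$.

\begin{lemma}\label{digits}
Let the cell $z$ be an $n$-loop. In time $N^{O(d)}$ we can either conclude that $z$ is not null-homotopic, or find $L=O(N^{n-1})$ and bounded integral elements
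\[ z_0,\dots,z_L\in\mathcal A_{n-1},\qquad y_0,\dots,y_{L-1}\in\mathcal A_n, \]
such that $z_0=\varphi(z)$, $z_L=0$, all faces of each $z_t$ vanish, and
\[ d_0y_t=z_t,\qquad d_1y_t=z_{t+1}^{\,q},\qquad d_iy_t=0\quad(i\ge2). \]
\end{lemma}

\paragraph{Step 1}
We set up a linear system. Let $\mathcal B$ consist of the nonzero elements among the $\varphi(\sigma)$, for generators $\sigma$ of degree $n$, and their iterated brackets for $[x,y]/\kappa$. These are bounded. By Lemma~\ref{spread}(2), only boundedly many are nonzero on any given $\tau$. So $\mathcal B$ has $O(N^n)$ elements, which we can list by going through the grid. Its integer span is closed under multiplication and contains $\varphi((GK)_n)$. We look for an integral element $x=\sum_{b\in\mathcal B} m_bb$, with $m_b\in\Z$, such that
\begin{equation}\label{system}
d_0x=\varphi(z),\qquad d_ix=0\quad(i\ge1).
\end{equation}
If $z$ is null-homotopic, there is $g\in(GK)_n$ with $d_0g=z$ and all other faces trivial, and then $x=\varphi(g)$ works. So if there is no such $x$, we are done.

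\paragraph{Step 2}
We solve it. Apart from integrality, \eqref{system} is a system of linear equations over $\Z$, which can be solved in polynomial time \cite{KB}. Suppose it has a solution $x'$. Let $\mathcal Z$ be the set of elements in the span of $\mathcal B$ with all faces zero. Faces preserve both sums and products. So $\mathcal Z$ is a subgroup for both operations, and the solutions form the coset $x'+\mathcal Z=x'\cdot\mathcal Z$.

By \eqref{period}, integrality can be tested in the finite group
\[ \prod_\tau\Lambda(K_\tau)_{\dim\tau}/q\Lambda(K_\tau)_{\dim\tau}, \]
where $\tau$ runs over the nondegenerate simplices of $E^n$. There are $O(N^n)$ factors, each of bounded order. Integrality asks that each coordinate lie in a given multiplicative subgroup.

For each $i$ and each element $\alpha$ of the $i$-th factor, use linear algebra to find an element in the image of $\mathcal Z$ whose first $i$ coordinates are $0,\dots,0,\alpha$, if there is one. These elements generate the image multiplicatively, as we see by clearing one coordinate at a time. Now impose the conditions one by one. Each replaces the current coset with the empty set or with a coset of a subgroup of bounded index. Schreier's lemma gives generators of that subgroup, and sifting reduces their number to $O(N^n)$; this is the method of Furst, Hopcroft and Luks \cite{FHL}. If an element survives, linear algebra lifts it to an integral solution of \eqref{system}. The time taken is a polynomial in $N^n$ of absolute degree.

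\paragraph{Step 3}
We make the solution small. The equations \eqref{system} concern only the boundary of the grid, so there are $O(N^{n-1})$ of them. Each has boundedly many nonzero coefficients, and these are bounded. By Hadamard's inequality all minors are $2^{O(N^{n-1})}$.

Choose a maximal nonsingular submatrix, of determinant $\delta$. For each column outside it, Cramer's rule gives an integer kernel vector with entry $\delta$ there and $0$ in the other outside columns. Subtracting multiples of $q$ times these vectors preserves integrality, and brings the outside $m_b$ down to at most $q|\delta|$ in absolute value. Cramer's rule then bounds the remaining ones. Thus $|m_b|\le2^{O(N^{n-1})}$ for all $b$.

\paragraph{Step 4}
We read off the digits. Put $m_b^0=m_b$. Let $m_b^{t+1}$ be $q$ times the integer obtained by rounding $m_b^t/q^2$ towards zero. Then
\[ m^t_b=r^t_b+q\,m^{t+1}_b\quad\text{with}\quad|r^t_b|<q^2, \]
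and all $m_b^L$ vanish for some $L=O(N^{n-1})$ with $L\geq1$. Let $\Pi=(1-s_0d_1)\cdots(1-s_{n-1}d_n)$ be the usual additive projection of $\mathcal A_n$ onto the common kernel of $d_1,\dots,d_n$. Define
\[ x_t=\Pi\sum_bm^t_bb,\qquad e_t=\Pi\sum_br^t_bb,\qquad z_t=d_0x_t,\qquad y_t=e_t+q\,s_0z_{t+1}. \]
We have $x_0=x$, $x_L=0$ and $x_t=e_t+qx_{t+1}$. So $z_t=d_0e_t+qz_{t+1}$, and the required face equations follow from the simplicial identities.

The $e_t$ are bounded, because only boundedly many $b$ contribute at each simplex. On each simplex we therefore have $\|z_{t+1}\|\le(\|z_t\|+C)/q$ for a constant $C$. As $z_0$ is bounded and $q\ge2$, all the $z_t$ and $y_t$ are bounded, uniformly in $t$.

Finally, $x_0$ is integral by construction, and $x_t\in q\mathcal A_n$ is integral for $t>0$ by \eqref{period}. Hence so is $z_t$. So is $y_t$, since it differs from $x_t$ by an element of $q\mathcal A_n$. \qed

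\section{Short Fillings}\label{sec:fill}

One huge null-homotopy has become a chain of small homotopies
\[ z_0\simeq z_1^{\,q},\qquad z_1\simeq z_2^{\,q},\qquad\dots,\qquad z_{L-1}\simeq\text{constant}. \]
It remains to bring them back from the nilpotent quotient to $K$. Call a simplex of $P(K)$ \emph{bounded} if its entries are words of bounded length.

\begin{lemma}\label{lift}
Let $W$ have dimension at most $d$ and $m$ nondegenerate simplices, and let $f:W\to P(K)$ have bounded values on them. We can compute an expansion $K'$ of length $O(m)$, an extension $K'\to P(K)$ of $\eta$, and a lift $W\to K'$ of $f$. If $f$ sends a bounded subcomplex $W_0$ into $P(K_0)$, where $K_0\subset K$, then the lift sends $W_0$ into a bounded expansion of $K_0$ lying over $P(K_0)$.
\end{lemma}

For a simplex $w$, let $K^w$ be the least subcomplex with $f(w)\in P(K^w)$. It exists because $H(Y)\cap H(Y')=H(Y\cap Y')$. It is bounded, and it contains $K^{w'}$ for each face $w'$ of $w$.

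We treat the nondegenerate simplices in order of dimension. Let $U$ be $K^w$ together with the horns already attached for the proper faces of $w$. This is an expansion of $K^w$ over $P(K^w)$, and it contains the lift of $\partial w$. The map $U\to P(K^w)$ is $d$-connected. Filling horns over $P(K^w)$ factors it through a $d$-connected Kan fibration, along which $w$ lifts relative to its boundary. This lift uses finitely many horns, and we attach those. By induction on the dimension, only finitely many such lifting problems occur up to isomorphism. So each costs a bounded number of horns. The last claim holds because $K^w\subset K_0$ for $w\in W_0$. \qed

\begin{theorem}[Short fillings]\label{fill}
Fix $d\ge3$ and a finite simplicial set $S$ whose realization is a $(d-1)$-sphere. Given a 1-reduced $K$ of dimension at most $d$ with $N$ cells, and a map $z:S\to K$, we can decide in time $N^{O(d)}$ whether $z$ is null-homotopic and, if it is, produce a filling of length $O(N^{2d-2})$.
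\end{theorem}

By Lemma~\ref{sparse} with $\varepsilon=1/(2d)$, it is enough to find a filling of length $O(N^{2d-3})$ when $K$ is sparse and $z$ is a nondegenerate $n$-loop. We run Lemma~\ref{digits}, and show that its second outcome yields such a filling. The plan is to assemble the homotopies into a contractible complex $W$. Call a pushout of a weak equivalence $U\subset V$ of bounded complexes a \emph{move}.

\paragraph{Step 1}
We pass from simplices to cubes. Let $J$ be the path with vertices $0,\dots,N$, and define $\mu:J^j\to E^j$ by $\mu(t)_i=\max(t_i,\dots,t_j)$. Let $O=J/\partial J$ and $Z=O^{\wedge(n-1)}$. Composing with $\mu$ turns $z_t$ into a based map $Z\to H(K)$. It turns $y_t$ into a based homotopy $J_+\wedge Z\to H(K)$, equal to $z_t$ where $t_1=N$ and to $z_{t+1}^{\,q}$ where $t_1=0$. Indeed, these two sides of the cube go to faces $0$ and $1$. For $i\ge2$, the side $t_i=0$ goes to face $i$, and the side $t_i=N$ goes to the boundary of face $0$.

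\paragraph{Step 2}
We build a telescope. In the nerve $B\Z$, let $T$ be generated by the triangles $[i|1]$ for $1\le i<q$. It contains the circles $S^1=[1]$ and $[q]$, and $S^1\subset T$ is a weak equivalence. A based map $u:Z\to H(K)$ induces a map $B\Z\wedge Z\to P(K)$. It is given by
\[ ([k_1|\dots|k_j],\tau)\longmapsto[u(\tau)^{k_1}|\dots|u(\tau)^{k_j}], \]
followed by the natural weak equivalence from the diagonal of the nerve of $H(K)$ to $\overline WH(K)$ \cite{CR}. Its restriction to the circle $[q]$ is the map that $u^q$ induces on $[1]$.

Take copies $X_0,\dots,X_{L-1}$ of the cylinder $S^1\wedge J_+$, and copies $T_1,\dots,T_{L-1}$ of $T$. Glue the circle $[1]$ of $T_t$ to the end $N$ of $X_t$, and its circle $[q]$ to the end $0$ of $X_{t-1}$. Collapse the end $0$ of $X_{L-1}$, and call the result $X$. Working back from the collapsed end, one edge of $J$ or one copy of $T$ at a time, we build $X$ from a point in $O(NL)$ moves. Since $Z$ has $O(N^{n-1})$ nondegenerate simplices, $X\wedge Z$ is built from a point in $O(N^nL)=O(N^{2d-3})$ moves. Using $y_t$ on $X_t$ and $z_t$ on $T_t$, we get a map $f:X\wedge Z\to P(K)$ with bounded values.

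\paragraph{Step 3}
We attach a bounded sphere at the free end. Enlarge the circle $O$ to $O'$ by adding the triangles $(0,i,i+1)$ for $1\le i<N$. This takes $N-1$ moves, and the edge $(0,N)$ is a copy of $S^1$ in $O'$. Put
\[ W=(X\wedge Z)\cup_{S^1\wedge Z}\big(S^1\wedge (O')^{\wedge(n-1)}\big), \]
glued along the end $N$ of $X_0$. Changing one factor at a time, this adds $O(N^{n-1})$ moves. The complex $W$ has dimension $d$ and contains the bounded sphere $W_0=(S^1)^{\wedge n}$.

By Lemma~\ref{spread}(3), $z_0$ factors through the smash power of the map $O\to S^1$ that contracts all intervals except the one named $z$. This map extends to $O'$, and the extension is an isomorphism on the new circle. So $f$ extends to $W$ with bounded values. On $W_0$ it represents $\pm\eta(z)$ in $\pi_nP(\gen z)$, since $\mu:(S^1)^{\wedge(n-1)}\to\Delta^{n-1}/\partial\Delta^{n-1}$ has degree $\pm1$.

\paragraph{Step 4}
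Lift $f$ to $W\to K'$ by Lemma~\ref{lift}. The lift of $W_0$ lies in a bounded expansion of $\gen z$ over $P(\gen z)$. There it is homotopic to $\pm z$, because $\eta$ is bijective on $\pi_n$.

For a move $U\subset V$, the inclusion $CU\cup V\subset CV$ is a weak equivalence. So Lemma~\ref{step} extends the lift over the cone $CW$, at the cost of boundedly many horns per move. Restricting to $CW_0$ gives a filling of length $O(N^{2d-3})$, which we transfer to $z$. \qed

\section{A Counter Made of Loops}

Before returning to the upper bound for scripts, we show that its exponent has to grow linearly with $d$. We combine repeated doubling, as used in \cite{FFWZ}, with an encoding of words by Whitehead products, in the manner of Anick \cite{Anick}.

\begin{theorem}[Lower bound]\label{lower}
For each $d\ge3$ there are a library $\Lib_0$ and true simply connected problems over it, of dimension $d$ and arbitrarily large size $N$, whose solutions over any fixed library containing $\Lib_0$ require $\Omega(N^{d-2})$ additional lines.
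\end{theorem}

\paragraph{Step 1}
We describe the problems. Put $k=d-2$ and let $m\ge2$. Assume a point and 2-loops $x_{j,i}$ at it, for $1\le j\le k$ and $1\le i\le m$. For a word $u=x_{j,i_j}\cdots x_{1,i_1}$, write $[u]$ for the iterated Whitehead product $[x_{j,i_j},[\dots,x_{1,i_1}]]$. It is a $(j+1)$-loop. By Lemma~\ref{spaces}, the operations $[u]$ and $2[u]$ are represented by terms. Let $\Lib_0$ consist of these, for $j\le k$, and the reflexivities. Now assume
\begin{align*}
\rho_{j,i}&:\ [x_{j,i}\,x_{j-1,m}\cdots x_{1,m}]=2[x_{j,i+1}\,x_{j-1,1}\cdots x_{1,1}]\qquad(j\le k,\ i<m),\\
\rho&:\ [x_{k,m}\cdots x_{1,m}]=\mathsf{refl}.
\end{align*}
List the words of length $k$ in lexicographic order as $w_0,\dots,w_T$, where $T=m^k-1$. The goal is $[w_0]=\mathsf{refl}$. The problem has size $O(m)$. It is true, because bilinearity gives $[w_t]=2[w_{t+1}]$ for all $t<T$, and $[w_T]$ is trivial.

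\paragraph{Step 2}
We describe a model in which paths have a size. Let $R$ be the differential graded ring generated by the $x_{j,i}$ in degree $1$, the $\rho_{j,i}$ in degree $j+1$, and $\rho$ in degree $k+1$. We impose that $x_{1,i}$, $\rho_{j,i}$ or $\rho$, followed by any generator, is zero. Put $dx_{j,i}=0$ and $d\rho=w_T$. If $\rho_{j,i}$ asserts $[u]=2[u']$, put $d\rho_{j,i}=u-2u'$. The nonzero words form a basis, and the associated $\ell^1$-norm is submultiplicative.

Let $\mathcal N$ be the part of the differential graded nerve of $R$ \cite[\S1.3.1]{HA} in which all edges are $1$. A $p$-simplex consists of elements $r_I\in R_{|I|-2}$ for $I\subset\{0,\dots,p\}$ with $|I|\ge2$, such that $r_I=1$ for $|I|=2$ and
\[ dr_I=\sum_{i\in I,\ \min I<i<\max I}\pm\big(r_{I\setminus i}-r_{I_{\ge i}}\,r_{I_{\le i}}\big). \]
This is a 1-reduced Kan complex with $\pi_p\mathcal N=H_{p-1}R$ for $p\ge2$. The top entries form a twisting cochain, so they induce a ring map $H_*\Omega\mathcal N\to H_*R$ \cite{Adams}, up to the convention for the order of loop composition. By Samelson's theorem \cite{Sam}, Whitehead products therefore correspond to graded commutators, with signs that depend only on degrees. In $R$, this sends $[u]$ to $\pm u$.

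Say that a simplex has \emph{weight at most} $\lambda\ge1$ if $\|r_I\|\le\lambda^{|I|-2}$ for all $I$. Any horn can be filled with top entry $0$. For $p\ge3$, the displayed equation then expresses the missing entry as a signed sum of at most $2p$ terms, each of norm at most $\lambda^{p-2}$. So filling a horn of bounded dimension multiplies the weight by a bounded factor.

\paragraph{Step 3}
Fix a library containing $\Lib_0$, and apply Lemma~\ref{complex} with a dimension bound that covers $d$ and all its lemmas. We map the complex of our problem to $\mathcal N$, line by line. The ball of $x_{j,i}$ represents the class of $x_{j,i}$, by the same pattern for each letter. For each definition we use a fixed sequence of horn fillings, provided by Lemma~\ref{step}. The boundary of $\rho_{j,i}$ is then null-homotopic in the nerve of the subring generated by $\rho_{j,i}$ and the letters in its differential. Up to renaming, this extension problem does not depend on $i$ or $m$, so we solve it once for each $j$. We treat $\rho$ likewise. The resulting map has weight bounded independently of $m$.

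A solution with $M$ more lines extends the map by $O(M)$ horn fillings, and so extends the goal sphere over $B^d$ with weight $2^{O(M+1)}$. The goal sphere is homotopic to the loop with top entry $\pm w_0$, by a homotopy that does not depend on $m$. After boundedly many more horn fillings, that loop is a face of a $d$-simplex whose other faces are trivial. Its top entry $r$ satisfies $dr=\pm w_0$ and $\|r\|\le2^{O(M+1)}$.

The basis words whose differentials involve some $w_t$ are $\rho$ and the words $x_{k,i_k}\cdots x_{j+1,i_{j+1}}\rho_{j,i}$. Their differentials are $w_T$ and the elements $\pm(w_t-2w_{t+1})$ for $t<T$, each occurring once. Comparing the coefficients of $w_0,w_1,\dots,w_T$ in $dr=\pm w_0$ shows that $\rho$ has coefficient $\pm2^T$ in $r$. Hence $M=\Omega(m^k)$. \qed

\section{Feasible Coherence}

All the pieces of the main result are now available.

\begin{theorem}[Feasible coherence]\label{main}
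For every $d\ge3$ and every library $\Lib$, there are a library $\Lib'\supset\Lib$ and an algorithm with the following property. Given a simply connected coherence problem over $\Lib$, of size $N$ and dimension at most $d$, the algorithm runs in time $N^{O(d)}$. If the problem is true, it returns a solution over $\Lib'$ with $O(N^{2d-2})$ lines. Otherwise it reports that the problem is false.
\end{theorem}

The library $\Lib'$ consists of $\Lib$, the endpoints of the types $M_k$ for $k\le d$, and the lemmas used below. There are finitely many of these, and they do not depend on the problem.

\paragraph{Step 1}
Let $\Gamma$ be the script, and let the goal $a=b$ have dimension $k$. Lemma~\ref{complex} gives a complex $K=K(\Gamma)$ of size $O(N)$, an exact labelling written in $O(N)$ lines, and a sphere $z:\partial B^k\to K$. By exactness, the problem is true if and only if $z$ is null-homotopic.

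\paragraph{Step 2}
The complex $K$ is not 1-reduced, so we collapse its 1-skeleton $K^{(1)}$ and carry the labels along. For nonempty $V$, let $Y(V)$ be the mapping cylinder of $V\to V/V^{(1)}$. We extend the labelling from $K$ to $Y(K)$, one line of $\Gamma$ at a time. As $Y$ preserves pushouts, Lemma~\ref{label} does this in boundedly many definitions per line, once we have a retraction for each kind of line.

The first line is the point. Here $Y(B^0)$ is an interval, which retracts onto its end.

A definition, or a hypothesis of dimension at least $2$, attaches a 1-connected pair $U\subset V$. We claim that $Y(V)$ retracts onto $V\cup Y(U)$. It retracts onto $V\cup Y(U)\cup Y(V^{(1)})$, one prism at a time. The complex $Y(V^{(1)})$ is the cone on $V^{(1)}$. Inside $V$, we can deform $V^{(1)}$ into $U^{(1)}$ relative to $U^{(1)}$. So the null-homotopy of $U^{(1)}$ in $Y(U)$ extends to one of $V^{(1)}$ in $V\cup Y(U)$, which proves the claim.

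For a hypothesis $x$ of dimension $1$, we use the line of type $y=x$. It gives a labelled disc $B^2$ whose boundary consists of two arcs $B_y$ and $B_x$. The cone $Y(B_y)$ is already labelled. The complex $B^2\cup Y(B_y)$ is contractible, so it is a retract of $B^2\cup Y(\partial B^2)$.

\paragraph{Step 3}
We now have a labelling of $\bar K=K/K^{(1)}$, and a labelled cylinder from $z$ to its image $\bar z$ in $\bar K$. If $k\le2$, then $\bar z$ is constant and has a constant filling. Otherwise we apply Theorem~\ref{fill}, with $k$ in place of $d$, to the $k$-skeleton of $\bar K$. If $\bar z$ is not null-homotopic, neither is $z$, and we report that the problem is false.

If it is, we obtain a filling of length $O(N^{2d-2})$. A simplex retracts onto each of its horns, so Lemma~\ref{label} extends the labels over the expansion in $O(N^{2d-2})$ lines. The cylinder and the cone together give a labelling of the fixed ball
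\[ V=(\partial B^k\times\Delta^1)\cup C(\partial B^k), \]
whose boundary carries the labels determined by $a$ and $b$.

Let $\Theta$ be the context $\partial D^k$, extended by a variable for each simplex of $V^\flat$ outside this boundary. The boundary is exactly labelled in $\partial D^k$, and in $\Theta$ its labelling extends over a ball. So the sphere $|\partial D^k|\to|\Theta|$ is null-homotopic, and the corresponding identity type has a term in $\Theta$. We include this term in $\Lib'$. Applying it to $a$, $b$, their endpoints and our labelling of $V$ gives the last line of the solution, of type $a=b$. \qed

\end{document}
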